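# Constant rank and vector bundles for infinitesimal group schemes: a proof by row reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Pevtsova associate vector bundles to modules of constant $j$-rank over an infinitesimal group scheme. We give a short proof of their theorem, including the construction of the global operator, from a degree count and one block row reduction. The theorem is not correct as printed. Stark corrected it over the reduced scheme, for an algebraically closed field. We work over any field and allow nilpotents. We prove every implication of the printed theorem that is true, and give counterexamples to all the others.

## 1. The theorem and its history

Let $k$ be a field of characteristic $p>0$, and let $G$ be an infinitesimal group scheme over $k$ of height at most $r$, where $r\ge1$. Put $d=p^{r-1}$.

The one-parameter subgroups $\mu:\mathbb G_{a(r)}\to G$ are parametrized by a scheme $V(G)=\operatorname{Spec}A$, where $A$ is a graded algebra. Put $\mathbb P(G)=\operatorname{Proj}A$. Let $u_{r-1}$ be the functional on $k[\mathbb G_{a(r)}]=k[T]/(T^{p^r})$ that reads off the coefficient of $T^d$. The *global operator* $\Theta\in kG\otimes A$ is $\mu_*(u_{r-1})$ for the universal $\mu$. It is homogeneous of degree $d$. These facts are proved in Section 2.

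Fix a finite-dimensional $kG$-module $M$ and an integer $j\geq1$. Write $\theta_v$ for the value of $\Theta$ at $v\in V(G)$. The module $M$ has *constant $j$-rank* if the rank of $\theta_v^j$ on $M\otimes k(v)$ is the same for all $v\neq0$.

Let $U$ be a connected locally closed subscheme of $\mathbb P(G)$, for example a connected open subscheme of $\mathbb P(G)$ or of $\mathbb P(G)_{\rm red}$. Then $\Theta^j$ induces a map of vector bundles
$$\varphi:M\otimes\mathcal O_U\longrightarrow M\otimes\mathcal O_U(jd).$$
Denote its kernel, image and cokernel by $\mathcal K$, $\mathcal I$ and $\mathcal C$. In [FP] the last two are twisted by the line bundle $\mathcal O(-jd)$, which affects nothing below. For $x\in U$, write $\mathcal F(x)=\mathcal F_x\otimes k(x)$ for the fibre of a sheaf, and $\varphi(x)$ for the map on fibres.

Here are the eight conditions of [FP, Theorem 4.13].

1. $\mathcal I$ is locally free.
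2. $\dim\mathcal I(x)$ is independent of $x\in U$.
3. $\mathcal I(x)\cong\operatorname{Im}\varphi(x)$ for all $x\in U$.
4. $\operatorname{rank}\varphi(x)$ is independent of $x\in U$; that is, $M$ has constant $j$-rank on $U$.
5. $\mathcal C$ is locally free.
6. $\mathcal C(x)\cong\operatorname{Coker}\varphi(x)$ for all $x\in U$.
7. $\mathcal K$ is locally free.
8. $\mathcal K(x)\cong\operatorname{Ker}\varphi(x)$ for all $x\in U$.

The isomorphisms are the natural maps. In (3) the natural map is always onto, so an abstract isomorphism means the same thing.

> **Theorem.**
>
> **(a)** If $U$ is reduced, then (3), (4), (5) and (8) are equivalent, and they imply all eight conditions. It suffices to check (4) at closed points.
>
> **(b)** For arbitrary $U$, the conditions (3), (5), (8) and "(1) and (4)" are equivalent, and they imply all eight conditions.
>
> **(c)** Condition (6) always holds, and (1) implies (2) and (7). If $U$ is reduced, then (2) implies (1).

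Condition (5) says that $\mathcal I$ is a *subbundle*, that is, locally a direct summand of $M\otimes\mathcal O_U(jd)$. So we obtain the correct form of [FP, Theorem 5.1]: *on a reduced $U$, the module $M$ has constant $j$-rank if and only if the image of $\Theta^j$ is a subbundle. In that case the kernel, image and cokernel are vector bundles whose fibres are the pointwise kernel, image and cokernel.*

### Previous results

Friedlander and Pevtsova [FP] introduced $\Theta$ and these bundles. Their Theorem 4.13 asserts, for connected open $U\subseteq\mathbb P(G)$ and $j<p$, that (1)–(4) are equivalent and imply (5)–(8). That statement cannot be proved verbatim, since neither of (1) and (4) implies the other.

Stark [St, Theorem 3.2 and the following remark] found that (1) does not imply (4), and that the cokernel must replace the image. He proved essentially (a) and (c), for algebraically closed $k$ and open $U\subseteq\mathbb P(G)_{\rm red}$. He also noted that some directions of his theorem require reducedness.

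Stark's is the simplest earlier proof I know. With its prerequisites, it has four stages.

- The one-parameter subgroups of $\mathrm{GL}_n$ are classified by tuples of commuting $p$-nilpotent matrices. An embedding $G\subseteq \mathrm{GL}_n$ and a monoid action then give $A$, its grading and the degrees of its generators [SFB, 1.2, 1.5, 1.11, 1.12], [FP, 2.10].
- The operator $\Theta$ is shown to be natural for closed embeddings. Its homogeneity is then reduced to an identity for truncated exponentials in $\mathrm{GL}_n$ [FP, 2.9, 2.11].
- Fibre dimension is shown to be semicontinuous, and a coherent sheaf of constant fibre dimension on a reduced scheme is shown to be locally free [Ha, Exercise II.5.8], [FP, 4.11].
- This criterion is applied to $\mathcal C$, and the result is carried to $\mathcal I$, $\mathcal K$ and their fibres through two exact sequences. Semicontinuity gives (3) ⇒ (4).

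### What is new

The proof below uses none of those results. The first two stages are replaced by counting degrees in the equations that define a homomorphism. The last two are replaced by one matrix identity, under which each of the equivalent conditions says that the same matrix $S$ is zero. The main implication, from constant rank to vector bundles, needs only that a function vanishing everywhere on a reduced scheme is zero. The converses share a single application of Nakayama's lemma.

The same identity gives the non-reduced statement (b). To my knowledge, the criterion "(1) and (4)" in (b), the non-reduced counterexamples, and the complete list of valid implications in Section 4 are new.

The tools themselves are old. Block row reduction is the classical route to the constant rank theorem for bundle maps, and is closely related to the Fitting ideal criterion for projectivity [Ei, §20.2]. Describing homomorphisms of finite group schemes by Hopf algebra equations is standard; see [Br, proof of Proposition 4.5]. For the variety of $k$-points over an algebraically closed field, Farnsteiner [Fa, §2.2] obtains homogeneity directly from the weights of $\operatorname{Hom}_k(k\mathbb G_{a(r)},kG)$. Our degree count is a scheme-theoretic form of that observation.

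## 2. The operator

Let $H=kG$, with coproduct $\Delta$ and counit $\varepsilon$, and put $q=p^r$. For a commutative $k$-algebra $B$, an element $g\in H\otimes B=\operatorname{Hom}_k(k[G],B)$ is an algebra map exactly when $\varepsilon g=1$ and $\Delta g=g\otimes g$. The group law of $G(B)$ is multiplication in $H\otimes B$.

By Yoneda's lemma, a homomorphism $\mu:\mathbb G_{a(r),R}\to G_R$ over a commutative $k$-algebra $R$ is therefore the same thing as a polynomial
$$g(T)=1+g_1T+\dots+g_{q-1}T^{q-1},\qquad g_n\in H\otimes R,$$
that satisfies, modulo $T^q$ and $T'^q$,
$$\varepsilon g(T)=1,\qquad \Delta g(T)=g(T)\otimes g(T),\qquad g(T+T')=g(T)g(T').\tag{E}$$
As a map $k[G]\to R[T]/(T^q)$, the element $g(T)$ is $\mu^*$. Hence $\mu_*(u_{r-1})=g_d$.

**Proposition.** *The functor of such homomorphisms is represented by a graded algebra $A$, generated over $k$ by finitely many homogeneous elements whose degrees divide $d$. Moreover $\Theta\in H\otimes A_d$.*

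*Proof.* Fix a basis of $H$ and regard the coordinates of $g_1,\dots,g_{q-1}$ as indeterminates. Let $A$ be the polynomial ring on them, modulo the relations obtained by comparing coefficients in (E). By construction $A$ represents the functor, and $\Theta=g_d$.

Give the coordinates of $g_n$ degree $n$, and give $T$ and $T'$ degree $-1$. Every expression in (E) has degree $0$, so the relations coming from $T^aT'^b$ are homogeneous of degree $a+b$. Thus $A$ is graded and $\Theta$ has degree $d$.

The last equation of (E) gives
$$\binom na g_n=g_a\,g_{n-a}\qquad(0<a<n<q).$$
If $n$ is not a power of $p$, write $n=p^em$ with $m>1$ and $p\nmid m$, and take $a=p^e$. Then $\binom na=m\ne0$ in $k$, because $(1+T)^n=(1+T^{a})^m$. By induction on $n$, the coordinates of $g_1,g_p,\dots,g_{p^{r-1}}$ generate $A$. ∎

This is the grading of [SFB] and [FP]. Theirs is defined by precomposition with $T\mapsto cT$, which multiplies $g_n$ by $c^n$.

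Each generator has a power in $A_d$, so the open sets $D_+(s)=\operatorname{Spec}A[1/s]_0$ with $s\in A_d$ cover $\mathbb P(G)$. On $D_+(s)$, the element $s^j$ is a basis of $\mathcal O(jd)$, and $\varphi$ is given by the matrix of $\Theta^j/s^j$ acting on $M$. So $\varphi$ is indeed a map of vector bundles.

If $v\in V(G)\setminus\{0\}$ lies over $x\in D_+(s)$, the field extension $k(x)\to k(v)$ carries $\varphi(x)$ to $\theta_v^j/s(v)^j$. Therefore
$$\operatorname{rank}\varphi(x)=\operatorname{rank}\theta_v^j .$$
Every $x$ has such a $v$, namely the homogeneous prime $x$ itself. So (4) agrees with the definition of constant $j$-rank.

## 3. Proof of the theorem

### The row reduction

Let $\psi$ be any map of vector bundles on $U$. Fix $x\in U$ and put $\rho=\operatorname{rank}\psi(x)$. Choose bases near $x$, ordered so that the upper left $\rho\times\rho$ block $P$ of $\psi$ is invertible at $x$. Then $P$ is invertible on an affine neighbourhood $W$ of $x$. On $W$ we have
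$$
\begin{pmatrix}P^{-1}&0\\-Q'P^{-1}&1\end{pmatrix}
\underbrace{\begin{pmatrix}P&Q\\Q'&D\end{pmatrix}}_{\psi}
\begin{pmatrix}1&-P^{-1}Q\\0&1\end{pmatrix}
=\begin{pmatrix}1_\rho&0\\0&S\end{pmatrix},
\qquad S=D-Q'P^{-1}Q .
$$
(If $\rho=0$, then $S=\psi$.) The outer factors are invertible, so in the new bases
$$\operatorname{Ker}\psi=\operatorname{Ker}S,\qquad \operatorname{Im}\psi=\mathcal O_W^{\rho}\oplus\operatorname{Im}S,\qquad \operatorname{Coker}\psi=\operatorname{Coker}S,$$
and
$$\operatorname{rank}\psi(y)=\rho+\operatorname{rank}S(y)\qquad(y\in W).\tag{R}$$
In particular $S(x)=0$.

Take $\psi=\varphi$, make such a choice at every $x$, and consider the condition

> **(0)** For every $x\in U$, the matrix $S$ is zero on a neighbourhood of $x$.

Under (0), the map $\varphi$ is locally the constant matrix $\operatorname{diag}(1_\rho,0)$. As $U$ is connected, $\rho$ does not depend on $x$. So **(0) implies all of (1)–(8)**. To prove (a) and (b), it remains to derive (0) from each of the conditions listed there.

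### Constant rank gives vector bundles

Assume (4). By (R), the entries of $S$ vanish at every point of $W$, so they are nilpotent. If $U$ is reduced they are zero, and (0) holds.

Since $U$ is of finite type over $k$, the Nullstellensatz shows that vanishing at closed points already implies nilpotence. So closed points suffice in (4).

### The converses

Now $U$ is arbitrary. Fix $x$, put $O=\mathcal O_{U,x}$ and $n=\dim M-\rho$, and let $L$ be the image of $S:O^n\to O^n$. Each of (3), (5) and (8) gives $L\otimes k(x)=0$:

- Under (3), we have $\rho=\dim\mathcal I(x)=\rho+\dim\bigl(L\otimes k(x)\bigr)$.
- Under (5), $O^n/L$ is free, so $L$ is a direct summand of $O^n$. Hence $L\otimes k(x)$ embeds in $k(x)^n$. Its image there is $\operatorname{Im}S(x)=0$.
- Under (8), the map $(\operatorname{Ker}S)\otimes k(x)\to\operatorname{Ker}S(x)=k(x)^n$ is onto. Its cokernel is $L\otimes k(x)$, because $L\cong O^n/\operatorname{Ker}S$.

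By Nakayama's lemma $L=0$. So the entries of $S$ are zero near $x$, which is (0). This completes (a).

### The non-reduced case

For (b) it remains to derive (0) from (1) and (4). As shown above, (4) makes the entries of $S$ nilpotent, so they generate a nilpotent ideal $\mathfrak a\subset O$. Choose $e\ge0$ with $\mathfrak a^e\ne0$ and $\mathfrak a^{e+1}=0$. Since $L\subseteq\mathfrak aO^n$, the nonzero ideal $\mathfrak a^e$ kills $L$.

By (1), $O^\rho\oplus L$ is free, so $L$ is free because $O$ is local. A free module killed by a nonzero ideal is zero. Thus $L=0$, and (0) holds.

### Part (c)

Condition (6) is right exactness of the tensor product. Condition (1) gives (2) because $U$ is connected. It gives (7) because the surjection $M\otimes\mathcal O_U\to\mathcal I$ then splits locally.

Finally, let $U$ be reduced and assume (2). Locally, write $\mathcal I$ as the cokernel of a matrix $\psi$. By (2), $\psi$ has constant rank. The constant rank argument above puts $\psi$ locally in the form $\operatorname{diag}(1_\rho,0)$, so its cokernel is locally free. ∎

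## 4. No more of the printed statement is true

Theorem 4.13 of [FP] asserts that each of (1)–(4) implies all eight conditions. We have proved the following implications.

| Hypothesis | Consequences for every $U$ | Consequences for reduced $U$ |
|---|---|---|
| (1) | (2), (6), (7) | (2), (6), (7) |
| (2) | (6) | (1), (6), (7) |
| (3) | all | all |
| (4) | (6) | all |

Three examples show that no other consequence can be added. They work over every field of characteristic $p$. Each has $U=\mathbb P(G)$ and satisfies the standing assumption $\dim V(G)\ge1$ of [FP].

In each example $r=1$, and $kG$ is the restricted enveloping algebra of a restricted Lie algebra $\mathfrak g$. The equations (E) then say that $g_n=g_1^n/n!$, that $g_1$ is primitive, and that $g_1^p=0$. Thus
$$V(G)(R)=\{\xi\in\mathfrak g\otimes R:\ \xi^{[p]}=0\},$$
and $\Theta$ is the universal $\xi$.

**Example 1: a free image without constant rank.** Let $\mathfrak g$ be abelian with basis $e,f$ and zero $p$-map. Then $A=k[a,b]$, $\Theta=ae+bf$, and $\mathbb P(G)=\mathbb P^1$ is reduced. Let $M=k[e]/(e^p)$ with $f$ acting as zero, and let $1\le j<p$.

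Here $\varphi=a^je^j$. Multiplication by $a^j$ is injective, so $\mathcal I\cong e^jM\otimes\mathcal O$ is free. But $\varphi$ has rank $p-j$ where $a\ne0$, and rank $0$ where $a=0$. So (1) and (2) hold and (4) fails. By the theorem, (3), (5) and (8) fail too. Stark's original example of this phenomenon uses $\mathfrak{sl}_2$.

**Example 2: constant rank without vector bundles.** Let $\mathfrak g$ be abelian with basis $e,h$, where $e^{[p]}=0$ and $h^{[p]}=h$. Thus $G=\mathbb G_{a(1)}\times\mu_p$. Since $(ae+ch)^{[p]}=c^ph$, we have
$$A=k[a,c]/(c^p),\qquad \mathbb P(G)=\operatorname{Spec}k[t]/(t^p),\quad t=c/a.$$
Let $M=k$, with $h$ acting as $1$ and $e$ as $0$, and let $1\le j<p$. Then $\varphi$ is multiplication by $t^j$.

There is only one point, so (2) and (4) hold. The image and kernel have $k$-dimensions $p-j$ and $j$, so neither is free over $k[t]/(t^p)$. Thus (1) and (7) fail, and hence so do (3), (5) and (8).

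**Example 3: constant rank without (2).** Let $\mathfrak g$ be the direct sum of the span of $h=E_{11}$ and $e=E_{12}$ in $\mathfrak{gl}_2$ and a central line $kf$ with $f^{[p]}=0$. Matrix multiplication gives $(ae+bf+ch)^{[p]}=c^{p-1}(ae+ch)$. So
$$A=k[a,b,c]/(ac^{p-1},\,c^p),$$
and $\mathbb P(G)_{\rm red}=\mathbb P^1$ is connected. Let $M=k$, with $h$ acting as $1$ and $e,f$ as $0$, and let $j=p-1$.

Then $\varphi=c^{p-1}$ has rank $0$ at every point, so (4) holds. On $D_+(a)$ the sheaf $\mathcal I$ is zero. On $D_+(b)$, setting $b=1$, it is the nonzero ideal $(c^{p-1})$ of $k[a,c]/(ac^{p-1},c^p)$, which has a one-dimensional fibre at $a=c=0$. So (2) fails.

**Remark.** Nilpotents also matter for Frobenius kernels of reductive groups. Take $G=\mathrm{GL}_{n(1)}$ with $n\ge2$ and $p\nmid n$, and take $M=\det$ and $j=1$. Then $\Theta$ acts as the trace, which vanishes at every point of $V(G)$, so (4) holds. But $E_{12}+t\cdot1$ is a $k[t]/(t^2)$-point of $V(G)\setminus\{0\}$ with trace $nt\neq0$. So (0) fails at the point $[E_{12}]$. By (b), the image of $\Theta$ is not locally free on $\mathbb P(G)$.
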